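\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\dist}[2]{\mathrm{d}[#1;#2]}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{Polynomial commensurability of approximate subrings with subrings}
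\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rings in which the ring analogue of Marton's (polynomial Freiman--Ruzsa) conjecture is true. Namely, the finite $K$-approximate subrings of a ring $R$ are all $K^{O(1)}$-commensurable with subrings if and only if the elements of square zero in $R$ have bounded additive order. The exponent depends only on the bound on these orders.

This gives a polynomial sum-product theorem, with no hypothesis on zero divisors, in all reduced rings and in all rings of bounded characteristic, commutative or not. For these rings it solves the problem of Krupi\'nski and Machado on polynomial bounds in the structure theorem for finite approximate subrings. In bounded characteristic the result extends to infinite approximate subrings. We also show that in an arbitrary ring, an additive subgroup $H$ such that $H\cdot H$ meets at most $K$ cosets of $H$ is $K^8$-commensurable with a subring.
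\end{abstract}

\maketitle

\section{Introduction}

This paper is about a basic question behind the sum-product phenomenon: how far from a subring can a set be if it is almost closed under addition and multiplication? A subset $X$ of a ring is a \emph{$K$-approximate subring} if $0\in X=-X$ and $(X+X)\cup X\cdot X$ is covered by $K$ additive translates of $X$. Two sets are \emph{$M$-commensurable} if each is covered by $M$ additive translates of the other. Rings are associative, but need not be commutative or unital, and we always take $K\geq 2$. Our main result is the following.

\begin{theorem}\label{thm:main}
For a ring $R$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an integer $m\geq1$ such that $mx=0$ for every $x\in R$ with $x^2=0$.
\item There is $C$ such that for every $K$, every finite $K$-approximate subring of $R$ is $K^{C}$-commensurable with a subring.
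\item There is $M$ such that every finite $2$-approximate subring of $R$ is $M$-commensurable with a subring.
\end{enumerate}
Given $m$ as in (i), one can take $C=O(m^9)$, with an absolute implied constant.
\end{theorem}

Thus, arithmetic progressions with zero multiplication are the only obstruction, and where they are absent the bounds are polynomial. The theorem is assembled from two cases, which need quite different proofs. Recall that a ring is \emph{reduced} if it has no nonzero nilpotent elements. Examples are arbitrary products of fields or division rings, and $\Z/q\Z$ for square-free $q$.

\begin{theorem}\label{thm:reduced}
Every finite $K$-approximate subring of a reduced ring is $K^{O(1)}$-commensurable with a subring.
\end{theorem}

\begin{theorem}\label{thm:char}
If $mR=0$, then every $K$-approximate subring of $R$, finite or infinite, is $K^{O(m^3)}$-commensurable with a subring.
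\end{theorem}

The last theorem covers $\F_p[t]/(t^n)$, the matrix rings $M_n(\F_{p^r})$ and all group algebras in characteristic $p$, with an exponent depending on $p$ alone. For finite sets and zero multiplication, it is Marton's conjecture, proved by Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. We use their theorem to replace $X$ by an additive subgroup. The passage from subgroups to subrings works in every ring.

\begin{theorem}\label{thm:subgroup}
Let $H$ be an additive subgroup of an arbitrary ring. If $H\cdot H$ is covered by $K$ cosets of $H$, then $H$ is $K^8$-commensurable with a subring.
\end{theorem}

In the usual language of sum-product estimates, Theorem~\ref{thm:main} reads as follows.

\begin{corollary}\label{cor:sumproduct}
Let $R$ and $m$ be as in Theorem~\ref{thm:main}(i). If $A\subseteq R$ is finite and nonempty, $|A+A|\leq K|A|$ and $|A+A\cdot A|\leq K|A|$, then $A$ is covered by $K^{O_m(1)}$ cosets of a subring of size at most $K^{O_m(1)}|A|$.
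\end{corollary}

Let us compare this with earlier work. Krupi\'nski and Rzepecki \cite{KR} proved that for every finite index subgroup $H$ of $(R,+)$, the set $H+R\cdot H$ contains an ideal of finite index, and used this to describe the model-theoretic connected components of rings. Krupi\'nski \cite{Kru} answered their main question and extended the theory to approximate subrings. He deduced that $K$-approximate subrings in bounded characteristic, and finite ones in rings without zero divisors, are commensurable with subrings, with a constant given by compactness. Krupi\'nski and Machado \cite{KM} then showed that in any ring, a finite $K$-approximate subring is $N(K)$-commensurable with one which generates a finite-by-nilpotent ring. Their $N(K)$ is ineffective as well. They ask whether the constants in their theorem can be made polynomial, and single out $N(K)$ as the main difficulty. Corollary~\ref{cor:KM} gives a positive answer for all rings satisfying (i).

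Polynomial bounds were known under restrictions on zero divisors, or in particular rings. They are due to Bourgain, Katz and Tao \cite{BKT} in finite fields, to Tao \cite{Tao} in any ring provided that $A-A$ has few zero divisors, to Chang \cite{Cha} in semisimple commutative Banach algebras, and to Bourgain, Gamburd and Sarnak \cite{BGS} in $\Z/q\Z$ for square-free $q$ under a non-concentration assumption. These works also treat the weaker hypothesis that $A+A$ and $A\cdot A$ are small, which we do not consider. In our setting almost every element may be a zero divisor, as in $\F_2^n$, and in Theorem~\ref{thm:char} the ring may be nilpotent.

We do not solve the problem from \cite{KM} for all rings. When (i) fails, subrings have to be replaced by finite-by-nilpotent structures, and we prove only a partial result for commutative rings (Corollary~\ref{cor:comm}). In particular, we do not recover Bourgain's theorem \cite{Bou} on $\Z/p^n\Z$.

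Theorem~\ref{thm:subgroup} rests on Kemperman's transform \cite{Kem}, whose linear version for division rings is in \cite{EL}. The point is that for a suitable choice of the transforming element, no invertibility is needed. We combine this with an extension to abelian groups of rank arguments of Haramaty--Shpilka \cite{HS} and Lampert \cite{Lam}.

Theorem~\ref{thm:reduced} does not use Marton's conjecture. As in \cite{BKT,Tao}, we show that an element $x$ for which $X+xX$ is moderately small must in fact make it very small. The classical argument finds a non-zero-divisor $b$ with $b,xb\in X-X$, and such a $b$ need not exist here. Instead, a coupling produces a bounded number of elements $b$ whose common zero set carries little entropy, and we deal with this set by induction. The induction is made possible by first replacing $X$ with a minimizer of an entropy functional, an idea taken from \cite{GGMT1}.

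\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts on covering and entropy. In Section~\ref{sec:subgroups}, we prove Theorems~\ref{thm:subgroup} and~\ref{thm:char}. Section~\ref{sec:reduced}, which is independent of it, contains the proof of Theorem~\ref{thm:reduced}. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:examples} contains examples and the remaining question.

\section{Preliminaries}\label{sec:prelim}

We write $X^{+n}$ for the sum of $n$ copies of $X$, $X\cdot Y$ for the set of products, and $\langle X\rangle$ for the (not necessarily unital) subring generated by $X$. Translates and cosets are additive. Implied constants are absolute unless a subscript indicates otherwise.

\subsection*{Covering}
The following facts are standard; see \cite[Chapters 2 and 6]{TV}.

\begin{fact}\label{fact:cover}
Let $A,B$ be finite nonempty subsets of an abelian group.
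\begin{enumerate}
\item If $|A+B|\leq L|B|$, then $A$ is covered by $L$ translates of $B-B$.
\item If $|A+A|\leq L|A|$, then $|A^{+s}-A^{+t}|\leq L^{s+t}|A|$.
\item If $|A+A|<\frac32|A|$, then $A-A$ is a subgroup.
\end{enumerate}
\end{fact}

By (1), if $D$ is a subset of density $\theta$ in a finite abelian group, then $1/\theta$ translates of $D-D$ cover the group.

\begin{lemma}\label{lem:basic}
Let $X$ be a $K$-approximate subring.
\begin{enumerate}
\item $X^{+n}$ is covered by $K^{n-1}$ translates of $X$. The set of sums of $n$ products, each of at most $n$ elements of $X$, is covered by $K^{O_n(1)}$ translates of $X$.
\item For any subring $P$, the set $X'\coloneqq X^{+2}\cap P$ is a $K^8$-approximate subring of $P$. If $X$ is covered by $L$ cosets of $P$, then it is covered by $L$ translates of $X'$.
\item If $X$ is finite and $S$ is a subring with $|S|\leq L|X|$ and $|X^{+2}\cap S|\geq |X|/L$, then $X$ and $S$ are $K^3L^2$-commensurable.
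\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is clear, and for the second it is enough to cover the set $P_n$ of products of $n$ elements. By induction on $n$, for each $w\in P_n$ the set $wX$ is covered by $K^n$ translates of $X$. If $P_n$ is covered by $L$ translates of $X$, then $P_n\subseteq F+X^{+2}$ for some $F\subseteq P_n$ with $|F|\leq L$. So $P_{n+1}\subseteq F\cdot X+(X\cdot X)^{+2}$ is covered by $LK^{n+4}$ translates.

(2) The set $(X'+X')\cup X'\cdot X'$ lies in $P$ and is covered by $K^3+K^7$ translates of $X$. The intersection of a translate of $X$ with a coset of $P$ lies in a translate of $X'$. Both assertions follow.

(3) Put $D\coloneqq X^{+2}\cap S$. By Fact~\ref{fact:cover}(1), $S$ is covered by $L^2$ translates of $D-D\subseteq X^{+4}$, and $X$ is covered by $K^2L$ translates of $D-D\subseteq S$.
\end{proof}

The next two facts will be used only to prove Theorem~\ref{thm:char}, and the second one only for infinite $X$.

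\begin{fact}[{\cite[Theorem 1.1]{GGMT2}}]\label{fact:pfr}
Let $G$ be an abelian group with $mG=0$, and let $A\subseteq G$ be finite and nonempty with $|A+A|\leq K|A|$. Then $A$ is covered by $K^{O(m^3)}$ cosets of a subgroup of size at most $|A|$.
\end{fact}

\begin{fact}[{\cite[Section 5]{Kru}}]\label{fact:kru}
An approximate subring $X$ of a ring of positive characteristic is $M$-commensurable, for some finite $M$, with a subring contained in $X^{+4}+X\cdot X^{+4}$.
\end{fact}

\subsection*{Entropy}
All random variables take finitely many values, and a \emph{value} means one of positive probability. We write $\Ent$ for Shannon entropy (with natural logarithms) and $\Inf$ for mutual information. We use submodularity in the following form: if each of $P$ and $Q$ determines $V$, then $\Ent(P,Q)+\Ent(V)\leq\Ent(P)+\Ent(Q)$. For independent $A,B$ in an abelian group, the \emph{Ruzsa distance} is
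\[
\dist{A}{B}\coloneqq\Ent(A-B)-\tfrac12\Ent(A)-\tfrac12\Ent(B).
\]
It depends only on the two laws, so it makes sense for any pair of laws. For the next fact, see \cite[Section 4 and Appendix A]{GGMT1}.

\begin{fact}\label{fact:ent}
Let $A,B,V$ be independent random variables in an abelian group, and let $\pi$ be a group homomorphism.
\begin{enumerate}
\item $\Ent(A+B)\geq\Ent(\pi A+\pi B)+\Ent(A+B\mid\pi A,\pi B)$. The last term is at least $\Ent(A\mid \pi A)$, so $\Ent(\pi A+\pi B)-\Ent(\pi A)\leq\Ent(A+B)-\Ent(A)$.
\item $\Ent(A+B+V)+\Ent(A)\leq\Ent(A+B)+\Ent(A+V)$.
\item The Ruzsa distance is nonnegative, symmetric and satisfies the triangle inequality. Both $|\Ent(A)-\Ent(B)|$ and $\Ent(A-B)-\Ent(A)$ are at most $2\dist{A}{B}$.
\end{enumerate}
\end{fact}

We also need a variant of the triangle inequality. If $A,B,V$ are independent random variables in a ring and $x$ is an element of that ring, then
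\begin{equation}\label{eq:triangle}
\Ent(A+xB)\leq\Ent(A+xV)+\Ent(B-V)-\Ent(V).
\end{equation}
Indeed, each of $(A+xV,B-V)$ and $(A,B)$ determines $A+xB$, and together they determine $(A,B,V)$.

Call a random variable, or its law, \emph{concentrated} if some value has probability at least $0.99$.

\begin{lemma}\label{lem:atom}
If $A$ is concentrated, then $\Ent(A)+\Ent(B)\leq10\dist{A}{B}$ for every $B$.
\end{lemma}

\begin{proof}
After a translation, $\varepsilon\coloneqq\Pr(A\neq0)\leq0.01$. We first show that $\Ent(A)\leq2\dist{A}{A}$, which is trivial if $\varepsilon=0$. Otherwise $\Ent(A)=h(\varepsilon)+\varepsilon\tau$, where $h$ is the binary entropy function and $\tau\coloneqq\Ent(A\mid A\neq0)$. Let $A'$ be an independent copy of $A$. Unless both $A$ and $A'$ are nonzero, $A$ is either $0$ or $A-A'$. Revealing first whether both are nonzero, we get
\[
\Ent(A\mid A-A')\leq h(\varepsilon^2)+\varepsilon^2\tau+2\varepsilon\log2.
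\]
Since $h(\varepsilon^2)\leq\varepsilon^2(2\log\frac1\varepsilon+1)$, $h(\varepsilon)\geq\varepsilon\log\frac1\varepsilon$ and $\log\frac1\varepsilon>4.6$, the right hand side is at most $\frac12\Ent(A)$. The left hand side equals $\Ent(A)-\dist{A}{A}$. Hence $\Ent(A)\leq2\dist{A}{A}\leq4\dist{A}{B}$, and then $\Ent(B)\leq6\dist{A}{B}$ by Fact~\ref{fact:ent}(3).
\end{proof}

\section{Additive subgroups and rings of positive characteristic}\label{sec:subgroups}

We begin with the lemma which produces subrings. Its proof uses the extremal choice familiar from Kemperman's work \cite{Kem} (see also \cite[Section 2.3]{EL}).

\begin{lemma}\label{lem:kemperman}
Let $C$ be an additive subgroup of a ring, and let $A_0,B_0$ be finite index subgroups of $C$ with $A_0\cdot B_0\subseteq C$. Then $C$ contains a subring $S$ with $[C:S]\leq[C:A_0][C:B_0]$.
\end{lemma}

\begin{proof}
Call a pair $(A,B)$ of finite index subgroups of $C$ \emph{admissible} if $A\cdot B\subseteq C$. Choose an admissible pair with $[C:A][C:B]$ minimal and, subject to this, with $[C:A]$ minimal. We show that $S\coloneqq A\cap B$ is a subring.

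Take $x\in S$ and put
\begin{align*}
A^+&\coloneqq A+Ax, & A^-&\coloneqq\{a\in A: ax\in A\},\\
B^+&\coloneqq B+xB, & B^-&\coloneqq\{b\in B: xb\in B\}.
\end{align*}
As $x\in B$ and $x\in A$, we have $A^+,B^+\subseteq C$. The map $a\mapsto ax+A$ induces an isomorphism $A/A^-\cong A^+/A$; let $\alpha$ be the order of this finite group. Similarly, let $\beta\coloneqq[B:B^-]=[B^+:B]$. The identities
\[
(a+a'x)b=ab+a'(xb),\qquad a(b+xb')=ab+(ax)b'
\]
show that $(A^+,B^-)$ and $(A^-,B^+)$ are admissible. Passing to these pairs multiplies the product of the indices by $\beta/\alpha$ and $\alpha/\beta$, respectively, so $\alpha=\beta$. The second minimality condition then gives $\alpha=1$. Thus $Ax\subseteq A$ and $xB\subseteq B$ for all $x\in S$. For $x,y\in S$, we conclude that $xy\in Ay\cap xB\subseteq S$.
\end{proof}

To find admissible pairs, we adapt a lemma of Haramaty and Shpilka \cite{HS} on spaces of matrices of low rank. For a homomorphism $f$ of abelian groups with finite image, let $\rk f$ be the logarithm of the size of the image. Recall that every abelian group has an invariant mean.

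\begin{lemma}\label{lem:rank}
Let $\varphi\colon U\times V\to W$ be a biadditive map of abelian groups such that $r(u)\coloneqq\rk\varphi(u,\cdot)$ is bounded, and let $\E$ be an invariant mean on $U$. Then there are subgroups $V'\leq V$ and $W'\leq W$ with $\varphi(U,V')\subseteq W'$ and
\[
\log[V:V']+\log|W'|\leq4\,\E r.
\]
\end{lemma}

\begin{proof}
Let $f,g\colon V\to W$ be homomorphisms with finite images, and let $\bar g\colon\ker f\to W/f(V)$ be induced by $g$. We claim that
\begin{equation}\label{eq:rank}
\rk g+\rk(f+g)\geq\rk f+2\rk\bar g.
\end{equation}
The group $E\coloneqq g(\ker f)$ lies in both $g(V)$ and $(f+g)(V)$, and the sum of these two groups contains $f(V)+E$. So the left hand side is at least $\log|f(V)+E|+\log|E|$. Here the first term equals $\rk f+\rk\bar g$ and the second is at least $\rk\bar g$.

If $\varphi\neq0$, choose $u_0$ such that $f\coloneqq\varphi(u_0,\cdot)$ is nonzero, and replace $\varphi$ by the induced map $U\times\ker f\to W/f(V)$. Apply \eqref{eq:rank} with $g=\varphi(u,\cdot)$ and average over $u$. By invariance of the mean, the replacement decreases $\E r$ by at least $\frac12\rk f\geq\frac12\log2$. So after finitely many such steps we reach the zero map $U\times V'\to W/W'$. Each step contributes $2\rk f$ to $\log[V:V']+\log|W'|$, which gives the bound.
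\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Let $R$ be the ambient ring. Apply Lemma~\ref{lem:rank} to the multiplication map $H\times H\to R/H$, for which $r\leq\log K$. We get subgroups $B\leq H\leq C$ with $H\cdot B\subseteq C$ and $[H:B][C:H]\leq K^4$. Lemma~\ref{lem:kemperman} gives a subring $S\subseteq C$ of index at most $[C:H]^2[H:B]\leq K^8$. Both $H$ and $S$ have index at most $K^8$ in $C$, so they are $K^8$-commensurable.
\end{proof}

Fact~\ref{fact:pfr} will control only a proportion of the products in $H$, so we need a statistical version. The selection of $b$ in the next proof follows \cite[Section 2]{Lam}, where it is credited in part to Moshkovitz and Zhu.

\begin{proposition}\label{prop:stat}
Let $H_1\leq H$ be additive subgroups of a ring $R$ such that $U\coloneqq H/H_1$ is finite and $H_1\cdot H\cup H\cdot H_1\subseteq H$. Suppose that the map $\varphi\colon U\times U\to R/H$ induced by multiplication takes some value on a proportion at least $1/L$ of all pairs. Then $H$ is $L^{10}$-commensurable with a subring.
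\end{proposition}

\begin{proof}
No fiber of $\varphi(a,\cdot)$ is larger than its kernel, so $\varphi$ vanishes on a proportion $\delta\geq1/L$ of all pairs. Put $r(a)\coloneqq\rk\varphi(a,\cdot)$ and $U_b\coloneqq\ker\varphi(\cdot,b)$. Choose $(a,b)$ uniformly among the zeros of $\varphi$. A given $a$ occurs with probability $e^{-r(a)}/(\delta|U|)$, so $\E e^{r(a)}=1/\delta$ and $\E r(a)\leq\log L$. Symmetrically, $\E\log[U:U_b]\leq\log L$. Given $b$, the element $a$ is uniform in $U_b$. Hence for some $b$,
\[
\log[U:U_b]+4\,\E_{a\in U_b}\,r(a)\leq5\log L.
\]
Apply Lemma~\ref{lem:rank} to $\varphi$ on $U_b\times U$ and take preimages. We get $A,B\leq H\leq C$ with $A\cdot B\subseteq C$ and $[H:A][H:B][C:H]\leq L^5$. By Lemma~\ref{lem:kemperman}, $C$ contains a subring of index at most $L^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ be the approximate subring. We may assume that $R=\langle X\rangle$. Let $S_0\coloneqq\{0\}$ if $X$ is finite, and otherwise let $S_0$ be the subring from Fact~\ref{fact:kru}. The image $\bar X$ of $X$ in the group $R/S_0$ is finite, and $|\bar X+\bar X|\leq K|\bar X|$. By Fact~\ref{fact:pfr}, there is a subgroup $H\supseteq S_0$ with $[H:S_0]\leq|\bar X|$ such that $X$ is covered by $M=K^{O(m^3)}$ cosets of $H$.

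Put $D\coloneqq(X^{+2}\cap H)+S_0$. Since $M$ translates of $D$ cover $X$, the set $D/S_0$ has density at least $1/M$ in $H/S_0$. So $M$ translates of $D-D$ cover $H$. By Lemma~\ref{lem:basic}(1), $D-D$ and $D\cdot D$ are covered by $K^{O(1)}$ translates of $X$. Therefore, $H$ is $K^{O(1)}M$-commensurable with $X$, and $D\cdot D$ meets at most $K^{O(1)}M$ cosets of $H$.

Write $H=F+S_0$ with $F$ finite. For $f\in F$, the sets $fS_0$ and $S_0f$ meet finitely many cosets of $H$, again by Lemma~\ref{lem:basic}(1). So
\[
H_1\coloneqq\{s\in S_0: fs,sf\in H\text{ for all }f\in F\}
\]
has finite index in $H$, and $H_1\cdot H\cup H\cdot H_1\subseteq H$. As $D/H_1$ has density at least $1/M$ in $H/H_1$, Proposition~\ref{prop:stat} applies with $L=K^{O(1)}M^3$.
\end{proof}

\section{Reduced rings}\label{sec:reduced}

Until the last proof of this section, $R=D_1\times\dots\times D_n$ is a product of unital rings without zero divisors. For $Z\subseteq[n]\coloneqq\{1,\dots,n\}$, a subscript $Z$ denotes the projection to the coordinates in $Z$, and $Z^c\coloneqq[n]\setminus Z$.

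Let $Y$ be a random variable in $R$, and let $Y'$ be an independent copy. For $x\in R$, put
\[
\ell(x)\coloneqq\Ent(Y+xY')-\Ent(Y),\qquad \|x\|\coloneqq\max\{\ell(x),\ell(-x)\}+2d,
\]
where $d\coloneqq\ell(-1)=\dist{Y}{Y}$. Let $k\coloneqq\E_y\|y\|$, where $y$ has the law of $Y$. Note that $2d\leq k$. We write $\ell_Z(x)$, $\|x\|_Z$ and $k_Z$ for the same quantities computed for $Y_Z$ and $x_Z$ in $R_Z$.

\begin{lemma}\label{lem:norm}
Both $\|x\pm x'\|$ and $\|xx'\|$ are at most $\|x\|+\|x'\|$. Moreover, $\|x\|\leq\ell(x)+4d$.
\end{lemma}

\begin{proof}
Let $Y,Y',V,V'$ be independent copies of $Y$. By \eqref{eq:triangle} with $A=Y$ and $B=x'Y'$, we have $\ell(xx')\leq\ell(x)+\ell(-x')$, which gives the bound for products. By Fact~\ref{fact:ent}(2),
\[
\Ent(V+V')\leq\Ent(Y-V-V')\leq\Ent(Y)+2d.
\]
So $\ell(1)\leq2d$ and $\ell(-x)\leq\ell(x)+2d$, which gives the last assertion. Finally, each of
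\[
(V+xY',\ V'+x'Y',\ Y-V-V')\quad\text{and}\quad(Y,Y')
\]
determines $Y+(x+x')Y'$, and together they determine all four copies. Submodularity gives $\ell(x+x')\leq\ell(x)+\ell(x')+2d$.
\end{proof}

\subsection*{A substitute for non-zero-divisors}
The next two lemmas hold for any $Y$. Put $h_i\coloneqq\Ent(Y_i\mid Y_{<i})$, where $Y_{<i}$ consists of the first $i-1$ coordinates.

\begin{lemma}\label{lem:split}
Let $b_1,\dots,b_s\in R$, let $Z$ be the set of coordinates at which all of them vanish, and put $\beta\coloneqq\sum_j\|b_j\|$. Then:
\begin{enumerate}
\item $\Ent(Y_Z)\leq\beta+\sum_{i\in Z}h_i$;
\item $\ell(x)\leq\ell_Z(x)+2\beta+\sum_j\|xb_j\|$ for every $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\coloneqq\sum_jb_jY^{(j)}$, where $Y,Y^{(1)},\dots,Y^{(s)}$ are independent copies of $Y$. Then $V_Z=0$, and we claim that $\Ent(V)\geq\Ent(Y_{Z^c})$. For $i\in Z^c$, choose $j$ with $(b_j)_i\neq0$. Condition on the earlier coordinates in $Z^c$ of all the copies, and on the $i$-th coordinates of the copies other than $Y^{(j)}$. Then $V_{<i}$ is fixed and $V_i$ is an injective function of $Y^{(j)}_i$. So $\Ent(V_i\mid V_{<i})\geq\Ent(Y_i\mid Y_{Z^c\cap[i-1]})$, and the claim follows by summing over $i\in Z^c$.

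By Fact~\ref{fact:ent}(2),
\begin{equation}\label{eq:V}
\Ent(Y\pm V)\leq\Ent(Y)+\beta,\qquad\Ent(Y+xV)\leq\Ent(Y)+\sum_j\|xb_j\|.
\end{equation}
Since $V_Z=0$, we have $\Ent(Y+V)\geq\Ent(Y_Z)+\Ent(V)$. Therefore,
\begin{equation}\label{eq:MI}
\Ent(Y_Z)+\Ent(Y_{Z^c})\leq\Ent(Y)+\beta.
\end{equation}
Thus $\Ent(Y_Z)\leq\beta+\Ent(Y_Z\mid Y_{Z^c})$, and (1) follows from the chain rule.

Next, apply \eqref{eq:triangle} in $R_{Z^c}$ to $Y_{Z^c}$, $Y'_{Z^c}$ and $V_{Z^c}$. As $\Ent(V_{Z^c})\geq\Ent(Y_{Z^c})$, we get
\[
\ell_{Z^c}(x)\leq\Ent\big((Y+xV)_{Z^c}\big)+\Ent\big((Y-V)_{Z^c}\big)-2\Ent(Y_{Z^c}).
\]
By Fact~\ref{fact:ent}(1) and \eqref{eq:V}, this is at most $\beta+\sum_j\|xb_j\|$. Finally, subadditivity of entropy and \eqref{eq:MI} give $\ell(x)\leq\ell_Z(x)+\ell_{Z^c}(x)+\beta$, which proves (2).
\end{proof}

The following lemma supplies elements $b_j$ for which $Z$ carries little entropy. Independent samples would not do: in $\F_2^n$, boundedly many of them agree on a positive proportion of the coordinates.

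\begin{lemma}\label{lem:coupling}
Let $O$ be a random variable with $\Inf(Y;O)=c$. There are random variables $Y^0,\dots,Y^{100}$, defined jointly with $O$, such that each pair $(Y^j,O)$ has the law of $(Y,O)$, and the random set $Z\coloneqq\{i:Y^0_i=\dots=Y^{100}_i\}$ satisfies
\[
\sum_{Z_0\subseteq[n]}\Pr(Z=Z_0)\,\Ent(Y_{Z_0})\leq700(k+c).
\]
\end{lemma}

We abbreviate the left hand side to $\E\,\Ent(Y_Z)$.

\begin{proof}
Sample $O$, and then construct the $Y^j$ one coordinate at a time. At step $i$, let $\mu_j$ be the law of $Y_i$ given the sampled value of $O$ and the event $Y_{<i}=Y^j_{<i}$. We will draw $Y^j_i$ from $\mu_j$, which ensures that $(Y^j,O)$ has the right law. If one of $\mu_1,\dots,\mu_{100}$ is concentrated, make the draws independently.

Otherwise, draw $a=Y^0_i$ from $\mu_0$, and independently choose $J$ uniformly in $\{1,\dots,100\}$. Draw $Y^J_i$ from the law $\mu_J^a$ obtained by conditioning $\mu_J$ to avoid $a$. For $j\neq0,J$, draw $Y^j_i$ from the law $\nu_j$ defined by
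\[
\mu_j=\tfrac1{100}\,\E_{a\sim\mu_0}\,\mu_j^a+\tfrac{99}{100}\,\nu_j.
\]
This is a probability measure, because $\mu_j^a\leq100\mu_j$ for every $a$. In this case $Y^J_i\neq Y^0_i$, so $i\notin Z$.

Let $\lambda_i$ be the (random) law of $Y_i$ given $(O,Y_{<i})$, and let $p_i$ be the probability that it is concentrated. We have shown that $\Pr(i\in Z)\leq100p_i$. Let $Y'$ be a copy of $Y$ independent of $(Y,O)$, and let $\lambda_i'$ be the law of $Y'_i$ given $Y'_{<i}$. The expected entropy of $\lambda'_i$ is $h_i$, so $p_ih_i\leq10\,\E\dist{\lambda_i}{\lambda'_i}$ by Lemma~\ref{lem:atom}. By the chain rule,
\begin{align*}
\sum_i\E\dist{\lambda_i}{\lambda'_i}&=\sum_i\Ent(Y_i-Y'_i\mid O,Y_{<i},Y'_{<i})-\tfrac12\Ent(Y\mid O)-\tfrac12\Ent(Y)\\
&\leq\Ent(Y-Y')-\Ent(Y)+\tfrac c2=d+\tfrac c2.
\end{align*}
Hence $\E\sum_{i\in Z}h_i\leq500(k+c)$. The set $Z$ is the common zero set of the elements $b_j\coloneqq Y^j-Y^0$, and $\E\sum_j\|b_j\|\leq200k$ by Lemma~\ref{lem:norm}. We finish using Lemma~\ref{lem:split}(1).
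\end{proof}

\subsection*{The choice of the random variable}
Fix a finite $K$-approximate subring $X$ of $R$, and put $\eta\coloneqq10^{-13}$.

\begin{lemma}\label{lem:regular}
There is a random variable $Y$ with values in $X$ such that:
\begin{enumerate}
\item $\Ent(Y)\geq\log|X|-O(\log K)$ and $k=O(\log K)$;
\item $k_Z\leq100\eta\,\Ent(Y_Z)$ for every $Z\subseteq[n]$;
\item if $Y$ lies in a coset of an additive subgroup of $R$ with probability at least $0.99$, then all its values lie in this coset.
\end{enumerate}
\end{lemma}

\begin{proof}
For independent random variables $Y,A,B$ with values in $X$, put
\[
\Delta\coloneqq\dist{Y}{A}+\dist{Y}{B}+\tfrac1{20}\,\E_y\big(\Ent(A+yB)-\Ent(A)\big),
\]
where $y$ has the law of $Y$. All three terms are nonnegative. Let $\Delta_Z$ be the same expression for $(Y_Z,A_Z,B_Z)$. By compactness, we can choose the three laws so as to minimize
\[
\Delta-\eta\big(\Ent(Y)+\Ent(A)+\Ent(B)\big).
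\]

Two applications of \eqref{eq:triangle}, the second with multiplier $1$, give
\begin{align*}
\Ent(Y+yY')&\leq\Ent(Y+yB)+\Ent(Y-B)-\Ent(B),\\
\Ent(Y+yB)&\leq\Ent(A+yB)+\Ent(Y-A)-\Ent(A).
\end{align*}
So $\E_y\ell(y)\leq20\Delta$ by Fact~\ref{fact:ent}(3). Also $d\leq\Delta$ by the triangle inequality. Lemma~\ref{lem:norm} now gives $k\leq24\Delta$, and in the same way $k_Z\leq24\Delta_Z$.

For three uniform variables on $X$ we have $\Delta\leq3\log K$, since $|X+X|\leq K|X|$ and $|X+X\cdot X|\leq K^2|X|$. So our minimizer satisfies $\Delta+\eta(\log|X|-\Ent(Y))\leq3\log K$. This proves (1).

Let $\pi$ be an additive homomorphism defined on $R$, and put $\Sigma\coloneqq\Ent(\pi Y)+\Ent(\pi A)+\Ent(\pi B)$. Condition $Y$, $A$, $B$ on the values of $\pi Y$, $\pi A$, $\pi B$, and let $\Delta'$ be the average of $\Delta$ over the resulting triples. On average, the sum of the three entropies drops by $\Sigma$. So, by minimality,
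\begin{equation}\label{eq:min}
\Delta-\Delta'\leq\eta\Sigma.
\end{equation}
By Fact~\ref{fact:ent}(1), the first two terms of $\Delta$ drop on average by at least $\dist{\pi Y}{\pi A}$ and $\dist{\pi Y}{\pi B}$. The third term is linear in the law of $Y$, so its average is not affected by the conditioning of $Y$.

For (2), let $\pi$ be the projection to $R_Z$. It is a ring homomorphism, so Fact~\ref{fact:ent}(1) applies to the third term too, and $\Delta_Z\leq\Delta-\Delta'$. Since $\Sigma\leq3\Ent(Y_Z)+2\Delta_Z$, inequality \eqref{eq:min} gives $\Delta_Z\leq4\eta\,\Ent(Y_Z)$.

For (3), let $\pi$ be the quotient map by the subgroup, so that $\pi Y$ is concentrated. By Lemma~\ref{lem:atom}, the first two terms of $\Delta$ together drop by at least $\Sigma/10$. The third term increases by at most $\Ent(\pi A)/20\leq\Sigma/20$. By \eqref{eq:min}, $\Sigma=0$.
\end{proof}

Fix such a $Y$, let $S$ be the subring generated by the differences of its values, and put $L\coloneqq2000$. We now bound $\|x\|$ for all $x\in S$, however many operations are needed to generate $x$.

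\begin{proposition}\label{prop:gap}
For every $T\subseteq[n]$, the ring $S_T$ is finite and $\|x\|_T\leq Lk_T$ for all $x\in S$.
\end{proposition}

\begin{proof}
We argue by induction on $|T|$. If $\Ent(Y_T)=0$, then $S_T=\{0\}$ and $\|0\|_T=0$, so assume that $\Ent(Y_T)>0$.

\begin{clm*}
Let $x\in S$ satisfy $\|x\|_T\leq2Lk_T$. Then $\|x\|_T\leq Lk_T$. Moreover, there are $Z\subsetneq T$ and elements $b_j\in X_T^{+2}$ with common zero set $Z$ such that $x_Tb_j\in X_T^{+2}$ for all $j$.
\end{clm*}

\begin{clmproof}
We work in $R_T$ and omit the subscript $T$. Let $U$ be an independent copy of $Y$ and put $O\coloneqq U+xY$. Then $c\coloneqq\Inf(Y;O)=\ell(x)\leq2Lk$. Take $Y^0,\dots,Y^{100}$ and $Z$ from Lemma~\ref{lem:coupling}. Each $U^j\coloneqq O-xY^j$ has the law of $Y$. For $b_j\coloneqq Y^j-Y^0$ we have $xb_j=U^0-U^j$, so $b_j,xb_j\in X^{+2}$. By Lemma~\ref{lem:norm}, both $\|b_j\|$ and $\|xb_j\|$ have expectation at most $2k$. By Markov's inequality, we can fix an outcome for which
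\[
\Ent(Y_Z)\leq2100(1+2L)k\qquad\text{and}\qquad\sum_j\big(2\|b_j\|+\|xb_j\|\big)\leq1800k.
\]

By Lemma~\ref{lem:regular}(2), $\Ent(Y_Z)\leq2100(1+2L)\cdot100\eta\,\Ent(Y)<\Ent(Y)$, so $Z\neq T$. Hence the induction hypothesis applies to $Z$. Using Lemma~\ref{lem:regular}(2) once more, and the choice of $\eta$, we get
\[
\ell_Z(x)\leq Lk_Z\leq100L\eta\,\Ent(Y_Z)\leq100L\eta\cdot2100(1+2L)k\leq k.
\]
Now Lemma~\ref{lem:split}(2) gives $\ell(x)\leq1801k$, and so $\|x\|\leq1803k\leq Lk$.
\end{clmproof}

By the claim and Lemma~\ref{lem:norm}, the set $S'\coloneqq\{x\in S:\|x\|_T\leq Lk_T\}$ is closed under subtraction and multiplication. By Markov's inequality, the values $y$ of $Y$ with $\|y\|_T\leq200k_T$ have total probability at least $0.99$, and their differences lie in $S'$. By Lemma~\ref{lem:regular}(3), all values of $Y$ lie in one coset of $S'$. Therefore $S'=S$.

In particular, the claim applies to every $x\in S$. For $i\in T\setminus Z$, the coordinate $x_i$ solves an equation $x_ib=b'$ with $b,b'\in X_i^{+2}$ and $b\neq0$, which leaves finitely many possibilities. Also, $x_Z$ lies in $S_Z$, which is finite by induction. As there are finitely many sets $Z$, the ring $S_T$ is finite.
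\end{proof}

\begin{proposition}\label{prop:product}
There is a subring $I$ of $R$ with $|I|\leq K^{O(1)}|X|$ and $|X^{+2}\cap I|\geq K^{-O(1)}|X|$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:gap}, $S$ is finite. Let $x$ be uniform in $S$ and let $U$ be a copy of $Y$, with $x,U,Y$ independent. Put $O\coloneqq(x,U+xY)$. Then
\[
c\coloneqq\Inf(Y;O)=\E_x\ell(x)\leq Lk=O(\log K).
\]
Take $Y^0,\dots,Y^{100}$ and $Z$ from Lemma~\ref{lem:coupling}. Let $Y^*$ be one more variable such that $(Y^*,O)$ has the law of $(Y,O)$, and make it conditionally independent of $(Y^0,\dots,Y^{100})$ given $O$. Put $a_j\coloneqq Y^j-Y^*\in S$. As before, $xa_j\in X^{+2}$. We have
\[
\Ent(Y^j,Y^*\mid x)\geq\Ent(Y^j\mid x)+\Ent(Y^*\mid O)=2\Ent(Y)-c,
\]
so $\Ent(x\mid Y^j,Y^*)\geq\log|S|-c$. Let $\theta_j$ be the density of $Sa_j\cap X^{+2}$ in the group $Sa_j$. Given $(Y^j,Y^*)$, the element $x$ lies in the set $\{s\in S:sa_j\in X^{+2}\}$, which has size $\theta_j|S|$. Hence $\E\log(1/\theta_j)\leq c$. So we can fix an outcome for which
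\[
\Ent(Y_Z)+\sum_j\log(1/\theta_j)=O(\log K).
\]

Let $I\coloneqq\sum_jSa_j$. This is a left ideal of $S$, hence a subring. Each $Sa_j$ is covered by $1/\theta_j$ translates of $X^{+4}$, so $|I|\leq K^{O(1)}|X^{+404}|\leq K^{O(1)}|X|$.

Since $S$ is finite, some positive power $e_j$ of $a_j$ is idempotent. Its $i$-th coordinate is $1$ if $(a_j)_i\neq0$, and $0$ otherwise. For each $i\notin Z$, some $a_j$ has nonzero $i$-th coordinate. So every $s\in S$ with $s_Z=0$ satisfies $s\prod_j(1-e_j)=0$, and expanding the product shows that $s\in\sum_jSe_j\subseteq I$. Thus, any two values of $Y$ with the same projection to $R_Z$ differ by an element of $X^{+2}\cap I$. As $\Ent(Y\mid Y_Z)\geq\log|X|-O(\log K)$, some $K^{-O(1)}|X|$ values of $Y$ have the same projection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Let $X$ be a finite $K$-approximate subring of a reduced ring $R$. The unitization $\Z\oplus R$ is reduced, so it is a subdirect product of unital rings without zero divisors \cite[Theorem 12.7]{LamBook}. Hence, for any finite subset of $R$, some homomorphism $\pi$ to a finite product of such rings is injective on that subset.

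Let $N\coloneqq\lceil K^C|X|\rceil$, where $C$ is the absolute constant in the upper bound of Proposition~\ref{prop:product}. Put $E_0\coloneqq X^{+2}$ and $E_{j+1}\coloneqq(E_j-E_j)\cup E_j\cdot E_j$. Choose $\pi$ injective on $E_{N+1}$, and let $I$ be given by Proposition~\ref{prop:product} for $\pi(X)$. The sets $W_j\coloneqq E_j\cap\pi^{-1}(I)$, $j\leq N+1$, increase and have at most $N$ elements. So $W_j=W_{j+1}$ for some $j\leq N$, and this $W_j$ is a subring of $R$. It contains $W_0\subseteq X^{+2}$, and $|W_0|\geq K^{-O(1)}|X|$. We finish by Lemma~\ref{lem:basic}(3).
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (ii) $\rightarrow$ (iii) is trivial, and (iii) $\rightarrow$ (i) follows from Example~\ref{ex:progression} below. Assume (i). The case $m=1$ is Theorem~\ref{thm:reduced}, so let $m\geq2$.

Let $T$ be the ideal of all elements annihilated by some power of $m$. If $m^jx=0$ and $i\coloneqq\lceil j/2\rceil$, then $(m^ix)^2=0$, so $m^{i+1}x=0$. Since $i+1<j$ for $j\geq4$, it follows that $m^3T=0$. If $x^2\in T$, then $(m^2x)^2=0$, so $x\in T$. Hence $R/T$ is reduced, and multiplication by $m$ is injective on it.

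Let $X$ be a finite $K$-approximate subring of $R$. By Theorem~\ref{thm:reduced}, its image in $R/T$ is $K^{O(1)}$-commensurable with a subring, which is necessarily finite. Write this subring as $P/T$. Multiplication by $m^3$ is bijective on $P/T$, so $P$ is the direct sum of its ideals $T$ and $S_1\coloneqq m^3P$.

By Lemma~\ref{lem:basic}(2), $X'\coloneqq X^{+2}\cap P$ is a $K^8$-approximate subring of $P$ which is $K^{O(1)}$-commensurable with $X$. The group $P/T$ is covered by $K^{O(1)}$ translates of the image of $X$, hence by as many translates of the image of $X'$. Multiplying by $m^3$, we see that $S_1$ is covered by $K^{O(1)}$ translates of $X^{+2m^3}$. Therefore, $S_1+X'$ is $K^{O(m^3)}$-commensurable with $X$.

Let $X''$ be the image of $X'$ under the ring homomorphism $P\to T$ with kernel $S_1$. It is a $K^8$-approximate subring of $T$. By Theorem~\ref{thm:char}, it is $K^{O(m^9)}$-commensurable with a subring $S_2$ of $T$. Then the subring $S_1\oplus S_2$ is $K^{O(m^9)}$-commensurable with $S_1+X''=S_1+X'$, and so with $X$.
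\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sumproduct}]
Put $X\coloneqq A-A$. By Fact~\ref{fact:cover}, $|X|\leq K^2|A|$, the set $X+X$ is covered by $K^5$ translates of $X$, and $A\cdot A$ is covered by $K$ translates of $X$. Since $X\cdot X\subseteq(A\cdot A)^{+2}-(A\cdot A)^{+2}$, the set $X$ is a $K^{20}$-approximate subring. Apply Theorem~\ref{thm:main}, and note that $A$ lies in a translate of $X$.
\end{proof}

We turn to the problem from \cite{KM}. For a set $W$, put $W_0\coloneqq W$ and $W_{j+1}\coloneqq W_j+W_j+W_j\cdot W_j$. Theorem 1.3 of \cite{KM} says that every finite $K$-approximate subring $X$ is $N_2$-commensurable with an $N_1$-approximate subring $W\subseteq X^{+4}+X\cdot X^{+4}$ such that $\langle W\rangle$ is nilpotent of class at most $N_4$ modulo an ideal contained in $W_{N_3}$. Here the $N_i$ depend only on $K$. The problem asks for polynomial $N_1,N_2,N_3$ and logarithmic $N_4$. Under condition (i), the ideal can be the whole of $\langle W\rangle$.

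\begin{corollary}\label{cor:KM}
Let $R$ and $m$ be as in Theorem~\ref{thm:main}(i). Every finite $K$-approximate subring $X$ of $R$ is $K^{O_m(1)}$-commensurable with a $K^8$-approximate subring $W\subseteq X^{+2}$ such that $\langle W\rangle=W_j$ for some $j=O_m(\log K)$.
\end{corollary}

\begin{proof}
Let $S$ be the subring from Theorem~\ref{thm:main} and put $W\coloneqq X^{+2}\cap S$. By Lemma~\ref{lem:basic}(2), only the last assertion needs a proof. Suppose that $|W_{j+2}|<\frac32|W_j|$. By Fact~\ref{fact:cover}(3), $G\coloneqq W_j+W_j$ is a subgroup. The set $G+G\cdot G$ lies in $W_{j+2}$, so it consists of a single coset of $G$. Thus $G$ is a subring and $\langle W\rangle=W_{j+1}$. Since all $W_j$ lie in $S$ and $|S|\leq K^{O_m(1)}|W|$, this happens for some $j=O_m(\log K)$.
\end{proof}

For commutative rings, we get a polynomial statement with no assumption on torsion.

\begin{corollary}\label{cor:comm}
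Every finite $K$-approximate subring $X$ of a commutative ring is covered by $K^{O(1)}$ cosets of a subring which has a nilpotent ideal of index at most $K^{O(1)}|X|$.
\end{corollary}

\begin{proof}
The ring $\langle X\rangle$ is finitely generated and commutative, so its nilradical $N$ is a nilpotent ideal. Apply Theorem~\ref{thm:reduced} in $\langle X\rangle/N$ and take the preimage of the resulting subring.
\end{proof}

\section{Examples and final comments}\label{sec:examples}

\begin{example}\label{ex:progression}
Let $t^2=0$, and let $q$ be the additive order of $t$. The set $X\coloneqq\{jt:|j|\leq N\}$ is a $2$-approximate subring. Suppose that it is $M$-commensurable with an additive subgroup $S$, where $M\leq N$. Two of the elements $0,t,\dots,Mt$ lie in the same coset of $S$, so $jt\in S$ for some $1\leq j\leq M$. Therefore,
\[
q/M\leq|S|\leq M(2N+1).
\]
If $q$ is infinite, this is impossible, so $M>N$ for every $N$. If $q$ is finite, the choice $N\coloneqq\lfloor\sqrt q\rfloor$ forces $M\geq\frac12q^{1/4}$.

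Hence, condition (iii) of Theorem~\ref{thm:main} bounds the orders of all elements of square zero, and a common multiple of these orders witnesses (i). The example also shows that the exponents in Theorems~\ref{thm:main} and~\ref{thm:char} must grow at least logarithmically with $m$.
\end{example}

\begin{example}
Finiteness cannot be dropped in Theorem~\ref{thm:reduced}. The interval $[-1,1]$ is a $2$-approximate subring of $\R$, and the only bounded subring of $\R$ is $\{0\}$.
\end{example}

By Theorem~\ref{thm:main}, in the remaining rings a polynomial structure theorem has to involve nilpotent quotients. The following part of the problem from \cite{KM} is not settled here.

\begin{question}
Let $X$ be a finite $K$-approximate subring of an arbitrary ring. Is $X$ covered by $K^{O(1)}$ cosets of a subring $S$ which has an ideal $I$ such that $|I|\leq K^{O(1)}|X|$ and $S/I$ is nilpotent of class $O(\log K)$?
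\end{question}

Natural test cases are the rings $M_n(\Z)$, with constants independent of $n$.

\begin{thebibliography}{GGMT25}

\bibitem[Bou08]{Bou} J. Bourgain, \emph{The sum-product theorem in $\Z_q$ with $q$ arbitrary}, J. Anal. Math. 106 (2008), 1--93.

\bibitem[BGS10]{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Affine linear sieve, expanders, and sum-product}, Invent. Math. 179 (2010), 559--644.

\bibitem[BKT04]{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem[Cha04]{Cha} M.-C. Chang, \emph{A sum-product theorem in semi-simple commutative Banach algebras}, J. Funct. Anal. 212 (2004), 399--430.

\bibitem[EL08]{EL} S. Eliahou and C. Lecouvey, \emph{On linear versions of some addition theorems}, arXiv:0802.3523.

\bibitem[GGMT24]{GGMT2} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

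\bibitem[GGMT25]{GGMT1} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.

\bibitem[HS10]{HS} E. Haramaty and A. Shpilka, \emph{On the structure of cubic and quartic polynomials}, Proceedings of STOC 2010, 331--340.

\bibitem[Kem56]{Kem} J. H. B. Kemperman, \emph{On complexes in a semigroup}, Indag. Math. 18 (1956), 247--254.

\bibitem[Kru22]{Kru} K. Krupi\'nski, \emph{Locally compact models for approximate rings}, arXiv:2203.05609.

\bibitem[KM26]{KM} K. Krupi\'nski and S. Machado, \emph{On the structure of approximate rings}, arXiv:2604.04581.

\bibitem[KR20]{KR} K. Krupi\'nski and T. Rzepecki, \emph{Generating ideals by additive subgroups of rings}, arXiv:2012.04389.

\bibitem[Lam01]{LamBook} T. Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[Lamp25]{Lam} A. Lampert, \emph{Slice rank and analytic rank for trilinear forms}, Discrete Anal. 2025, Paper No. 25.

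\bibitem[Tao09]{Tao} T. Tao, \emph{The sum-product phenomenon in arbitrary rings}, Contrib. Discrete Math. 4 (2009), 59--82.

\bibitem[TV06]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
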